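\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Deg}{\operatorname{Deg}}

\begin{document}

\title{Lipschitz envelopes and the Liouville property\\
under non-negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jost, M\"unch and Rose that graphs with
non-negative Ollivier curvature carry no non-constant bounded harmonic function.
The proof compares a harmonic function with its smallest $1$-Lipschitz majorant
and needs neither transport plans nor random walks.
A variant recovers M\"unch's extension to unbounded vertex degree.
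\end{abstract}

\section{Introduction}

Harmonic functions on graphs with non-negative Ollivier curvature are usually
studied through carefully chosen transport plans. We show that the Liouville
theorem of Jost, M\"unch and Rose \cite[Theorem~2.1]{JMR} follows in a few lines
from the definition of the curvature by Lipschitz functions, which is the
definition used in \cite{JMR}.

Under non-negative Bakry--\'Emery curvature, the Liouville property is a quick
consequence of a gradient estimate for the heat semigroup \cite{Hua}.
For Ollivier curvature, all earlier proofs known to us first rearrange an optimal
transport plan so that it changes the distance for a definite amount of mass.
In \cite{JMR}, this is followed by a stability estimate and an induction which
produces almost extremal pairs of vertices at growing distance.
M\"unch \cite{Mu} assembles such plans into a coupling and compares it with a
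birth death chain. This gives gradient decay for the heat semigroup and removes
the bound on the vertex degree.
A shorter route to the decay, by a hitting time estimate for supermartingales, is
given for finite lazy chains by M\"unch and Salez \cite{MS}, see also \cite{BD}.
Couplings of the same kind underlie the log-Harnack inequality of Zhou \cite{Zh}
and the Liouville theorems of Bai, Cheng and Hua \cite{BCH} for positive and for
sublinear harmonic functions on unweighted graphs of bounded degree.

These couplings yield more than the Liouville property for bounded functions,
but they are not needed for it. Let $f$ be bounded and harmonic, and let $g$ be
its Lipschitz envelope, i.e., its smallest $1$-Lipschitz majorant.
Then $g-f$ is subharmonic and has a zero within bounded distance of every vertex,
which forces $g=f$. So every bounded harmonic function is $1$-Lipschitz, and by
scaling it is constant. The argument involves no duality theorem, no coupling and
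no small parameter, and it does not rely on any result from the literature.

The ingredients have precedents. A minimal Lipschitz extension from a unit ball
already serves as a test function in \cite{JMR}.
Closest to our lemma is the work of Hua and M\"unch \cite[Section~3]{HM}, where
non-negative curvature carries Laplacian bounds from a finite set to extremal
Lipschitz extensions. Ding, Liu and Zhou \cite{DLZ} apply the same two comparisons
as in our lemma to distance functions of sets in order to bound volume growth.
In the continuous setting, the propagation of Laplacian bounds by Hopf--Lax
transforms, including the Lipschitz envelope, is studied by Mondino and Semola
\cite[Section~4]{MoS}.
Our last step resembles the classical proof for $\Z^n$ \cite[Chapter~1]{DY}, which
examines $f(\cdot+e_i)-f$ near its supremum. What appears to be new is the
observation that $g-f$ can replace this difference on graphs without translations.

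\subsection{Setup and notation}

We work in the setting of \cite{JMR}. A graph $G=(V,w,m)$ has a countable vertex
set $V$, a symmetric edge weight $w:V\times V\to[0,\infty)$ vanishing on the
diagonal, and a vertex measure $m:V\to(0,\infty)$. Two vertices are neighbors,
written $x\sim y$, if $w(x,y)>0$, and each vertex has finitely many neighbors.
The combinatorial distance is denoted by $d$. As is implicit in \cite{JMR},
graphs are connected and have at least two vertices. Thus $d$ is finite, and
balls are finite sets. With $q(x,y):=w(x,y)/m(x)$, we put
\[
\Delta f(x):=\sum_y q(x,y)\bigl(f(y)-f(x)\bigr)
\]
for $f\in\R^V$, and we call $f$ \emph{harmonic} if $\Delta f=0$.
Further, $\|f\|_\infty:=\sup_x|f(x)|$ and
\[
\Deg(x):=\sum_y q(x,y),\qquad
\Deg_{\max}:=\sup_x\Deg(x),\qquad
q_{\min}:=\inf_{x\sim y}q(x,y).
\]
A function $g\in\R^V$ is \emph{$1$-Lipschitz} if $|g(x)-g(y)|\le d(x,y)$ for all
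$x,y\in V$. The Ollivier curvature \cite{Ol,LLY} of two vertices $x\ne y$, in the
form due to M\"unch and Wojciechowski \cite{MW}, is
\[
\kappa(x,y):=\inf\left\{\frac{\Delta g(x)-\Delta g(y)}{d(x,y)}\;:\;
g\text{ is $1$-Lipschitz and } g(y)-g(x)=d(x,y)\right\}.
\]
Every such $g$ increases by exactly one along each edge of a shortest path from
$x$ to $y$. In particular its Lipschitz constant equals one, which is the
normalization in \cite{JMR}.
Hence, $\kappa(x,y)\ge0$ for all $x\neq y$ means precisely that, for all
$1$-Lipschitz $g$ and all $x,y\in V$,
\begin{equation}\label{eq:curv}
g(y)-g(x)=d(x,y)\qquad\Longrightarrow\qquad\Delta g(x)\ge\Delta g(y),
\end{equation}
the case $x=y$ being trivial.

\section{Liouville property and Lipschitz envelopes}

The following discrete counterpart of Yau's Liouville theorem \cite{Yau} is the
main result of \cite{JMR}.

\begin{theorem}\label{thm:Liouville}
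Assume that the graph $G=(V,w,m)$ satisfies
\begin{itemize}
\item $\Deg_{\max}<\infty$,
\item $q_{\min}>0$,
\item $\kappa(x,y)\ge0$ whenever $x\ne y$.
\end{itemize}
Then the constants are the only bounded harmonic functions on $G$.
\end{theorem}

The curvature enters once, in the following lemma, which does not use the first
two assumptions.

\begin{lemma}\label{lem:envelope}
Assume $\kappa(x,y)\ge0$ whenever $x\ne y$. Let $f$ be bounded and harmonic, and
put
\[
g(x):=\sup_{y\in V}\bigl(f(y)-d(x,y)\bigr).
\]
Then $g$ is $1$-Lipschitz, $f\le g\le\|f\|_\infty$, and $\Delta g\ge0$.
Moreover, for every $x\in V$ there is $y\in V$ with $d(x,y)\le2\|f\|_\infty$ and
\begin{equation}\label{eq:contact}
f(y)=g(y)=g(x)+d(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $f\le g\le\|f\|_\infty$, and $g$ is $1$-Lipschitz because each function
$f(y)-d(\cdot,y)$ is. Fix $x$. A vertex $y$ with $d(x,y)>2\|f\|_\infty$ has
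$f(y)-d(x,y)<f(x)$. As balls are finite, the supremum defining $g(x)$ is therefore
attained at some $y$ with $d(x,y)\le2\|f\|_\infty$. For this $y$,
\[
f(y)\le g(y)\le g(x)+d(x,y)=f(y),
\]
which gives \eqref{eq:contact}. Consequently,
\[
\Delta g(x)\ge\Delta g(y)\ge\Delta f(y)=0.
\]
Here the first inequality is \eqref{eq:curv}, and the second holds because
$g\ge f$ with equality at $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Let $f$ be bounded and harmonic, and let $g$ be as in Lemma~\ref{lem:envelope}.
Put
\[
M:=\sup_V(g-f)\in[0,\infty)\qquad\text{and}\qquad h:=M-(g-f).
\]
Then $\inf_V h=0$ and $\Delta h\le0$. So for all $x\sim z$,
\[
q_{\min}\,h(z)\le\sum_v q(x,v)h(v)=\Delta h(x)+\Deg(x)h(x)\le\Deg_{\max}h(x),
\]
that is, $h$ grows at most by the factor $C:=\Deg_{\max}/q_{\min}\ge1$ along an
edge. By the lemma, every $x\in V$ lies within distance $2\|f\|_\infty$ of a
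vertex $y$ with $h(y)=M$. Hence,
\[
M\le C^{2\|f\|_\infty}\,h(x)\qquad\text{for all }x\in V.
\]
Taking the infimum over $x$ gives $M=0$, so $f=g$ is $1$-Lipschitz.

For each $\lambda>0$, the same applies to the bounded harmonic function
$\lambda f$. Thus $|f(x)-f(y)|\le d(x,y)/\lambda$ for all $x,y\in V$, and letting
$\lambda\to\infty$ shows that $f$ is constant.
\end{proof}

\section{Unbounded vertex degree}

The proof of Theorem~\ref{thm:Liouville} is complete at this point.
M\"unch showed by the coupling method that the assumption $\Deg_{\max}<\infty$ can
be dropped \cite[Corollary~3.3.2]{Mu}. This also follows from
Lemma~\ref{lem:envelope}. We perturb $g-f$ so that it attains a maximum, as in the
Omori--Yau maximum principle. The perturbation is controlled by the Laplacian
comparison of \cite{MW}, which here is a special case of \eqref{eq:curv}.

\begin{theorem}\label{thm:unbounded}
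Assume that the graph $G=(V,w,m)$ satisfies
\begin{itemize}
\item $q_{\min}>0$,
\item $\kappa(x,y)\ge0$ whenever $x\ne y$.
\end{itemize}
Then the constants are the only bounded harmonic functions on $G$.
\end{theorem}

\begin{proof}
By adding constants and scaling, it suffices to show that every bounded harmonic
$f\ge0$ is $1$-Lipschitz. Let $g$ be as in Lemma~\ref{lem:envelope} and fix
$o\in V$. We show $g(o)=f(o)$.

If $g(x)>f(x)$, then the vertex $y$ in \eqref{eq:contact} differs from $x$, and
$g$ increases by one along the first edge of a shortest path from $x$ to $y$.
As $g\ge0$ and $\Delta g\ge0$, such an $x$ satisfies
\[
\Delta(g^2)(x)=2g(x)\Delta g(x)+\sum_z q(x,z)\bigl(g(z)-g(x)\bigr)^2\ge q_{\min}.
\]
Applying \eqref{eq:curv} to $r:=d(o,\cdot)$ gives $\Delta r\le\Delta r(o)=\Deg(o)$
on $V$. So for every $\delta>0$, the function
\[
u:=g-f+\delta\left(g^2-\frac{q_{\min}}{2\Deg(o)}\,r\right)
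\]
satisfies $\Delta u\ge\delta q_{\min}/2>0$ on $\{g>f\}$.
Since $f$ and $g$ are bounded and balls are finite, $u$ attains its maximum at
some vertex $x$. There $\Delta u(x)\le0$, and so $g(x)=f(x)$. Therefore,
\[
0\le g(o)-f(o)\le u(o)\le u(x)\le\delta\|f\|_\infty^2.
\]
Letting $\delta\to0$ gives $g(o)=f(o)$. As $o$ was arbitrary, $f=g$ is
$1$-Lipschitz.
\end{proof}

\begin{remark}
The symmetry of $w$ was used only to make the relation $\sim$ symmetric.
Both proofs therefore apply unchanged to non-reversible rates $q$ on a connected,
locally finite graph, provided that $q(x,y)>0$ if and only if $q(y,x)>0$.
\end{remark}

\end{document}
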